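# Nonlinear theory of chemotaxis-induced re-entrance in a reaction-diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady patterns of arbitrary amplitude in the two-dimensional Selkov model with diffusion and mutual chemotaxis. Linear analysis and simulations have suggested that strong nonreciprocal chemotaxis restores the uniform state. We prove this re-entrance for the full nonlinear steady equations and find its sharp scaling. In a periodic box of side $L$, no steady pattern exists once the chemotaxis strength $\xi$ exceeds a constant times $\max(L^2,D_1,D_2)$, where $D_1,D_2$ are the diffusivities. Conversely, when the first species is self-activating, stripes with amplitude bounded away from zero exist from above the Turing threshold up to $\xi$ of order $L^2$. The extinction threshold therefore grows as $L^2$, and there is no extinction in the infinite system. For equal and opposite couplings, square arrays of spots survive strictly beyond the linear threshold, so linear theory gives the correct exponent but the wrong prefactor. For the other sign of $\xi$, all patterns disappear beyond an explicit coupling that is independent of $L$. For reciprocal chemotaxis, we show that steady amplitudes in the well-posed regime stay bounded as the selected wavevector diverges.

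## I. Introduction

Turing showed that reaction and diffusion can together destabilize a uniform chemical state [1]. Linear analysis locates such an instability, and amplitude equations describe its neighborhood [2]. Neither can show that a system has no pattern, since states of large amplitude may exist where the uniform state is stable. For the Selkov model of glycolysis [3], the Hopf and Turing instabilities are analyzed in Ref. [4]. Bounds, existence and nonexistence of steady patterns in its purely diffusive versions are studied in Refs. [5,6].

Chemotaxis is a second route to spatial order [7]. Amplitude equations with cross diffusion are derived in Refs. [8,9], and one-sided chemotaxis in the Schnakenberg model is studied by linear analysis and simulation in Ref. [10]. Less is known when one species chases the other while the second flees [11]. For such pursuit-evasion systems with Lotka–Volterra kinetics, Tao and Winkler constructed global weak solutions in one dimension and proved stabilization for weak taxis [12]. Fuest treated data near a uniform state in higher dimensions [13]. Steady states with two large cross-diffusion coefficients have been analyzed by Kuto for the Shigesada–Kawasaki–Teramoto model, in which both couplings are repulsive [14].

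The closest work to ours is that of Karmakar and Basu [15,16], who added mutual chemotaxis to the diffusive Selkov model. They found that the linearly selected wavevector $k_c$ can depend nonmonotonically on the couplings, and inferred re-entrant transitions in a finite box. In their simulations the pattern amplitudes follow the trends of $k_c^2$. They described the amplitudes phenomenologically, as vanishing for strong nonreciprocal chemotaxis and diverging at a finite reciprocal coupling, and left a derivation from the equations of motion open.

In this article we establish nonreciprocal re-entrance for steady states of any amplitude and shape, and determine how it scales with the system size. The main observation is that three linear combinations of the two currents have explicit integrating factors. This allows scalar estimates to be applied to the strongly coupled system. Section II states the model and the results, and Section III gives the linear facts that we need. Sections IV and V treat nonreciprocal and reciprocal chemotaxis. Section VI tabulates the results and Section VII concludes. The Appendices prove two inequalities and construct the stripes and spots.

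## II. Model equations and principal results

The model of Ref. [15] is

$$\partial_t\phi=R-\phi+D_1\nabla^2\phi+\xi_1\nabla\cdot(\phi\nabla\psi),\tag{1}$$

$$\partial_t\psi=b-R+D_2\nabla^2\psi+\xi_2\nabla\cdot(\psi\nabla\phi),\tag{2}$$

where $R=(a+\phi^2)\psi$ and $a,b,D_1,D_2>0$. The domain is a periodic square of side $L$, and $\langle\cdot\rangle$ is the spatial average. We write

$$P=a+b^2,\qquad \tau=\frac{b^2-a}{b^2+a}.\tag{3}$$

The only uniform state is $(\phi^*,\psi^*)=(b,b/P)$.

A *steady state* is a nonnegative, time-independent $C^2$ solution, and a *pattern* is a nonuniform steady state. Steady states are strictly positive. Indeed, at a zero of $\psi$, Eq. (2) would give $D_2\nabla^2\psi=-b$, which is impossible at a minimum. The same argument then applies to $\phi$.

As in Ref. [15], amplitudes are measured by the spatial standard deviations $\Delta_\phi$ and $\Delta_\psi$. We use $\Delta_X$ in the same sense for any field $X$.

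Nonreciprocal chemotaxis is parametrized by

$$\xi_1=\xi,\qquad \xi_2=-\kappa\xi,\qquad \kappa>0.\tag{4}$$

The extreme nonreciprocal case of Ref. [15] is $\kappa=1$. Let $\mathcal A(\xi,L)$ be the supremum of $\Delta_\phi+\Delta_\psi$ over all steady states, and define the extinction threshold

$$\xi_{\rm ext}(L)=\sup\{\xi:\mathcal A(\xi,L)>0\}.$$

**Result 1 (extinction).** For all $a,b,\kappa>0$ there is a constant $C_*$, depending only on these three parameters, such that

$$\mathcal A(\xi,L)=0\quad\text{for}\quad \xi\ge C_*\max(L^2,D_1,D_2).\tag{5}$$

**Result 2 (persistence).** Under (4), every box with a Turing-unstable mode supports a striped pattern. If $b^2>a$, the infinite system is Turing unstable exactly when $\xi$ exceeds a single threshold $\xi_T$. For each $\xi_0>\xi_T$ there are then $c,L_0>0$, independent of $\xi$ and $L$, such that

$$\mathcal A(\xi,L)\ge c\quad\text{for}\quad L\ge L_0,\quad \xi_0\le\xi\le cL^2.\tag{6}$$

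**Result 3 (sharp scaling).** If $b^2>a$, then

$$\chi_{\rm lin}\le\liminf_{L\to\infty}\frac{\xi_{\rm ext}(L)}{L^2}\le\limsup_{L\to\infty}\frac{\xi_{\rm ext}(L)}{L^2}\le C_*.\tag{7}$$

Here $\chi_{\rm lin}$ is the prefactor predicted by linear theory:

$$\chi_{\rm lin}=\frac{Py_+}{4\pi^2b},\qquad y_\pm=\frac{1+\tau+\kappa\pm\sqrt{(1+\tau+\kappa)^2-4\kappa}}{2\kappa}.\tag{8}$$

For $\kappa=1$, the first inequality in (7) is strict.

**Result 4 (the other uniform phase).** If $b^2\ge a$, $\xi_1\le0$ and $\xi_2\ge D_2/\sqrt a$, there is no pattern for any $L$ or $D_1$. There is also no pattern when $\xi_1=\xi_2=0$ and $D_2\le aD_1$.

Thus, for $b^2>a$, every sufficiently large box goes from having no patterns to having patterns and back as $\xi$ increases. If $D_2\le aD_1$, the whole sequence occurs within $\xi\ge0$.

**Result 5 (reciprocal chemotaxis).** For $\xi_1=\xi_2=\xi$, every steady state satisfies

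$$D_1\Delta_\phi^2\le\frac{D_2b^2}{a}+|\xi|\,b\max\Big(1,\frac{b}{2\sqrt a}\Big).\tag{9}$$

At fixed $L$, the steady states that lie in the parabolic region $\xi^2\phi\psi\le D_1D_2$ are bounded pointwise, uniformly for bounded $\xi$.

## III. Linear stability analysis

With $\mathbf u=(\phi,\psi)$ and $\mathbf f=(R-\phi,\,b-R)$, the model reads $\partial_t\mathbf u=\nabla\cdot[\mathsf M(\mathbf u)\nabla\mathbf u]+\mathbf f(\mathbf u)$. The mobility matrix and the Jacobian of $\mathbf f$ at $\mathbf u^*$ are

$$\mathsf M=\begin{pmatrix}D_1&\xi_1\phi\\ \xi_2\psi&D_2\end{pmatrix},\qquad \mathsf J=\begin{pmatrix}\tau&P\\-1-\tau&-P\end{pmatrix}.$$

As found in Ref. [15], the determinant of $\mathsf J-k^2\mathsf M(\mathbf u^*)$ is

$$\mathrm{Det}(k^2)=\tilde Dk^4-\Gamma k^2+P,\tag{10}$$

$$\tilde D=D_1D_2-\frac{\xi_1\xi_2b^2}{P},\qquad \Gamma=\tau D_2-PD_1+(1+\tau)b\xi_1-b\xi_2.$$

We call a mode *Turing unstable* if $\mathrm{Det}(k^2)<0$. For $\tilde D>0$, such modes exist exactly when $\Phi\equiv\Gamma-2\sqrt{P\tilde D}>0$. They then fill a band $k_-<k<k_+$.

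In the nonreciprocal case,

$$\Phi=\tau D_2-PD_1+(1+\tau+\kappa)b\xi-2\sqrt{PD_1D_2+\kappa b^2\xi^2}.$$

Hence $d\Phi/d\xi>b[\tau+(1-\sqrt\kappa)^2]$. For $b^2>a$ this bound is positive, so $\Phi$ has exactly one zero $\xi_T$.

Now set $k^2=Py/(b\xi)$ and let $\xi\to\infty$. Then $\mathrm{Det}\to P[\kappa y^2-(1+\tau+\kappa)y+1]$, so that

$$\xi k_\pm^2\to Py_\pm/b.\tag{11}$$

The trace tends to $\tau-P$, so the growth rates inside the band have positive limits. The instability moves to longer wavelengths without dying out. In a large box, the last unstable mode is $k=2\pi/L$, and it leaves the band at $\xi\simeq\chi_{\rm lin}L^2$.

## IV. Patterns with nonreciprocal chemotaxis

### A. Integral identities and integrating factors

Averaging the steady equations gives $\langle R\rangle=\langle\phi\rangle=b$. Since $R\ge a\psi$ and $R\ge2\sqrt a\,\phi\psi$, we have, for any couplings,

$$\langle R\rangle=\langle\phi\rangle=b,\qquad\langle\psi\rangle\le\frac ba,\qquad\langle\phi\psi\rangle\le\frac{b}{2\sqrt a}.\tag{12}$$

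Now assume (4). Multiply the steady form of (1) by $\ln\phi$, and that of (2) by $\ln\psi$ and by $\phi$. Averaging gives

$$D_1\langle|\nabla\phi|^2/\phi\rangle+\xi\langle\nabla\phi\cdot\nabla\psi\rangle=\langle(R-\phi)\ln\phi\rangle,\tag{13}$$

$$D_2\langle|\nabla\psi|^2/\psi\rangle-\kappa\xi\langle\nabla\phi\cdot\nabla\psi\rangle=-\langle(R-b)\ln\psi\rangle,\tag{14}$$

$$\kappa\xi\langle\psi|\nabla\phi|^2\rangle-D_2\langle\nabla\phi\cdot\nabla\psi\rangle=\langle R\phi\rangle-b^2.\tag{15}$$

The coupling cancels in $\kappa\times(13)+(14)$. This is the stationary form of the entropy structure used in Ref. [12]. In (14), insert

$$\ln\psi=\ln(R/b)-\ln(1+\phi^2/a)+\ln(b/a),$$

and use $(R-b)\ln(R/b)\ge0$ and $\langle R-b\rangle=0$. For every real $\xi$ we obtain

$$\kappa D_1\Big\langle\frac{|\nabla\phi|^2}{\phi}\Big\rangle+D_2\Big\langle\frac{|\nabla\psi|^2}{\psi}\Big\rangle+\kappa\langle\phi\ln\phi\rangle\le\Big\langle R\Big[\kappa\ln\phi+\ln\Big(1+\frac{\phi^2}{a}\Big)\Big]\Big\rangle.\tag{16}$$

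For $\xi>0$, rescale the box to the unit torus and put

$$\epsilon=\frac{L^2}{\kappa\xi},\qquad\mu_1=\frac{D_1}{\xi},\qquad\mu_2=\frac{D_2}{\kappa\xi}.$$

Define $\mathbf j_1=\phi\nabla\psi+\mu_1\nabla\phi$ and $\mathbf j_2=\psi\nabla\phi-\mu_2\nabla\psi$. The steady equations become

$$-\nabla\cdot\mathbf j_1=\kappa\epsilon(R-\phi),\qquad-\nabla\cdot\mathbf j_2=\epsilon(R-b).\tag{17}$$

With $x_+=\max(x,0)$, direct differentiation gives three exact relations:

$$\begin{aligned}
U&=(\phi-\mu_2)(\psi+\mu_1),&\nabla U&=\mathbf j_1+\mathbf j_2,\\
V&=(\phi-2\mu_2)_+^2(\psi+\mu_1/2),&\nabla V&=(\phi-2\mu_2)_+(\mathbf j_1+2\mathbf j_2),\\
W&=(\psi+2\mu_1)^2(\phi-\mu_2/2),&\nabla W&=(\psi+2\mu_1)(2\mathbf j_1+\mathbf j_2).
\end{aligned}\tag{18}$$

The integrating factors are nonnegative, and (12) controls their averages. In two dimensions these averages are all that we need.

Suppose that $X$ and $\mathbf j$ are $C^1$ on the unit torus, that $\omega\ge0$ is continuous, and that

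$$\nabla X=\omega\,\mathbf j,\qquad-\nabla\cdot\mathbf j=F.$$

Appendix A shows that $\langle FX\rangle\ge0$ and

$$\Delta_X^2\le\frac{\langle\omega\rangle}{4\pi}\langle FX\rangle,\tag{19}$$

$$\max X-\operatorname{med}X\le\frac{\langle\omega\rangle}{2\pi}\max F,\tag{20}$$

where $\operatorname{med}X$ is a median of $X$.

### B. Limiting case: $a=0$, $D_1=0=D_2$

The mechanism is simplest for positive solutions of these limiting equations, where $V=R$. Inequality (19) gives

$$\Delta_R^2\le\frac{b\epsilon}{4\pi}\Big[(2+\kappa)\Delta_R^2-\kappa\big(\langle R\phi\rangle-b^2\big)\Big].$$

By (15), $\langle R\phi\rangle\ge b^2$, with equality only for constant $\phi$. If $(2+\kappa)b\epsilon<4\pi$, both $R$ and $\phi$ must therefore be constant. Hence there is no pattern for

$$\xi>\frac{2+\kappa}{4\pi\kappa}\,bL^2.\tag{21}$$

For $\kappa=1$, this bound and Appendix C place the extinction threshold of the limiting equations between $0.066\,bL^2$ and $0.239\,bL^2$. Isoperimetric arguments also give uniqueness for the stationary Keller–Segel system [17], which reduces to a single equation.

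### C. Extinction for $\xi>0$

We now prove Result 1. The work lies in excluding spikes and segregation of the two species, without any assumed pointwise bound.

Let $\epsilon,\mu_1,\mu_2\le\delta\le1$. In this subsection, $C$ and $c$ denote positive constants that depend only on $a,b,\kappa$ and may change from line to line. We decrease $\delta$ finitely many times, each time in a way that depends only on $a,b,\kappa$. Put

$$\eta=\langle\phi\psi\rangle+\delta.$$

By (12), $\eta\le C$.

**(i) A bound on $U$.** Let $G$ be the Green function of $-\nabla^2$ on the unit torus, shifted so that $G\ge0$. Its only singularity is $(2\pi)^{-1}\ln(1/|\mathbf x|)$, so $G^2$ and $e^G$ are integrable. By (17) and (18),

$$U=\langle U\rangle+\epsilon\,G*[(1+\kappa)R-\kappa\phi-b].\tag{22}$$

By (12), the bracket is bounded in $L^1$ and $|\langle U\rangle-\langle\phi\psi\rangle|\le C\delta$. Young's convolution inequality then gives $\langle U^2\rangle\le C\eta^2$.

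**(ii) Bounds on $V$.** The definitions give the pointwise inequalities

$$R\le2V+(a+8)\psi,\qquad\psi V\le U^2,\qquad V\le\phi|U|.\tag{23}$$

The first uses $\phi^2\le2(\phi-2\mu_2)_+^2+8\mu_2^2$.

The third inequality gives $\langle\sqrt V\rangle^2\le b\langle|U|\rangle\le C\eta$. So $V\le C\eta$ on at least half of the torus. This implies $\langle V\rangle\le C\eta+\sqrt2\,\Delta_V$, and hence

$$\langle V^2\rangle\le5\Delta_V^2+C\eta^2.$$

Apply (19) to $V$, for which $\langle\omega\rangle\le b$ and $F=\epsilon[(2+\kappa)R-\kappa\phi-2b]$. Using the first two inequalities in (23),

$$\frac{4\pi}{b\epsilon}\Delta_V^2+\kappa\langle\phi V\rangle\le(2+\kappa)\langle RV\rangle\le C\langle V^2+U^2\rangle\le C(\Delta_V^2+\eta^2).$$

For small $\delta$, the term $C\Delta_V^2$ is absorbed on the left. Thus $\langle\phi V\rangle\le C\eta^2$, and (23) yields

$$\langle R\phi\rangle\le C\eta.\tag{24}$$

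**(iii) The species overlap on average.** Since $\ln\phi\le\phi$ and $-\phi\ln\phi\le1$, Eq. (13) gives $\xi\langle\nabla\phi\cdot\nabla\psi\rangle\le\langle R\phi\rangle+1$ in the original units. Substituting in (15),

$$\langle R\phi\rangle-b^2\ge-\kappa\mu_2\big(\langle R\phi\rangle+1\big).$$

For small $\delta$, it follows that $\langle R\phi\rangle\ge b^2/2$. By (24), $\eta\ge c$. Since $|\langle U\rangle-\eta|\le C\delta$, a further decrease of $\delta$ gives $\langle U\rangle\ge c$.

**(iv) A pointwise lower bound.** Because $\ln(1+\phi^2/a)\le\phi/\sqrt a$, the right side of (16) is at most $C\langle R\phi\rangle$. By (24), $\langle\phi\ln\phi\rangle\le C$.

The elementary inequality $s\phi\le e^s+\phi\ln\phi$, applied with $s=G$, gives $G*\phi\le C$ everywhere. Dropping the positive term $G*R$ in (22), we find

$$U\ge\langle U\rangle-C\epsilon\ge c\tag{25}$$

everywhere, for small $\delta$. In particular, $\phi>\mu_2$.

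**(v) Pointwise upper bounds.** By (25), $W\ge(\psi+\mu_1)U\ge c\psi$. Together with (23), this gives $R\le C(V+W)$.

By (12), the conditions $\phi\le5b$ and $\psi\le5b/a$ hold together on at least $3/5$ of the torus. The medians of $V$ and $W$ are therefore at most $C$. For both fields, $\langle\omega\rangle\le C$ and $F\le C\epsilon R$. Hence (20) gives

$$\max V+\max W\le C+C\epsilon(\max V+\max W).$$

For small $\delta$, we conclude that $V,W\le C$, and so $\psi\le C$. Wherever $\phi\ge3\mu_2$ we have $V\ge\phi U/12$, so $\phi\le C$ as well. Returning to (25), we get $\phi\ge c$ and $\psi+\mu_1\ge c$. For small $\delta$, therefore,

$$c\le\phi,\psi\le C.\tag{26}$$

**(vi) Uniqueness.** Let $w=\psi+\mu_1\ln\phi$ and $z=\phi-\mu_2\ln\psi$. Then $\nabla w=\mathbf j_1/\phi$ and $\nabla z=\mathbf j_2/\psi$. Write $\operatorname{osc}=\max-\min$ and $\Theta=\operatorname{osc}\phi+\operatorname{osc}\psi$.

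The functions $R-\phi$ and $R-b$ have zero mean and are Lipschitz in $(\phi,\psi)$ on the range (26). Their absolute values are thus at most $C\Theta$. Applying (20) to $\pm w$ and $\pm z$ gives $\operatorname{osc}w+\operatorname{osc}z\le C\epsilon\Theta$. The logarithms are also Lipschitz on this range, so

$$\Theta\le\operatorname{osc}w+\operatorname{osc}z+C\delta\Theta\le C\delta\Theta.$$

For small $\delta$, this forces $\Theta=0$. Result 1 follows with $C_*=\max(1,\kappa^{-1})/\delta$. ∎

Taking $L$ to be the wavelength of a stripe gives a nonlinear counterpart of (11). For $\xi\ge C_*\max(D_1,D_2)$, every steady stripe has wavelength greater than $\sqrt{\xi/C_*}$.

### D. Persistence up to $\xi\sim L^2$

Appendix B shows that a stripe of period $2\pi/k$ exists whenever

$$\max(k_-,k_+/2)<k<k_+.\tag{27}$$

No closeness to onset is needed.

Suppose that the box has a Turing-unstable mode, and let $k$ be the largest allowed wavenumber below $k_+$. Then $k>k_-$. The map $(n,m)\mapsto(n-m,n+m)$ on lattice vectors shows that $\sqrt2\,k$ is also allowed, so $\sqrt2\,k\ge k_+$. Thus (27) holds, and the box supports a stripe along the corresponding wavevector. The amplitude bound (6) is also proved in Appendix B, which completes Result 2.

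For $\xi=\chi L^2$ with $\chi$ slightly below $\chi_{\rm lin}$ and $L$ large, the mode $2\pi/L$ is unstable by (11). This and Result 1 prove (7). Appendix C proves the strict inequality for $\kappa=1$, which completes Result 3.

### E. Extinction for $\xi<0$

Let $b^2\ge a$, $\xi_1\le0$ and $\xi_2\ge D_2/\sqrt a$. Under (4), this means $\xi\le-D_2/(\kappa\sqrt a)$. In this subsection, put

$$w=D_1\ln\phi+\xi_1\psi,\qquad z=D_2\ln\psi+\xi_2\phi.$$

The steady equations are

$$\nabla\cdot(\phi\nabla w)=\phi-R,\qquad\nabla\cdot(\psi\nabla z)=R-b.\tag{28}$$

We can also write $z=D_2\ln R+H(\phi)$, where $H=\xi_2\phi-D_2\ln(a+\phi^2)$. The function $H$ is nondecreasing, because $2\phi/(a+\phi^2)\le1/\sqrt a$.

Let the subscripts $p$ and $q$ denote values at a minimum of $w$ and a minimum of $z$, respectively. By (28), $R_p\le\phi_p$ and $R_q\ge b$.

First, $\psi_p\ge\psi_q$. Otherwise $z_p\ge z_q$ would force $\phi_p>\phi_q$, and then $w_p>w_q$, a contradiction.

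Next, $R_p\ge R_q$. This is immediate if $\phi_p\ge\phi_q$. If $\phi_p<\phi_q$, it follows from $z_p\ge z_q$ and the monotonicity of $H$. Therefore

$$\phi_p\ge R_p\ge R_q\ge b.$$

The function $\phi/(a+\phi^2)$ decreases for $\phi\ge\sqrt a$, so

$$\psi_q\le\psi_p\le\frac{\phi_p}{a+\phi_p^2}\le\psi^*.$$

With $R_q\ge b$, this gives $\phi_q\ge b$. It follows that $w_p\ge w^*$ and $z_q\ge z^*$, where stars denote values in the uniform state. So $w\ge w^*$ and $z\ge z^*$ everywhere.

If $\phi<b$ at some point, then $z\ge z^*$ requires $\psi>\psi^*$ there, which gives $w<w^*$. Hence $\phi\ge b$ everywhere, and (12) forces $\phi\equiv b$. Then $z\ge z^*$ gives $\psi\ge\psi^*$, and $\langle R\rangle=b$ forces $\psi\equiv\psi^*$. ∎

### F. Nonchemotactic limit: $\xi_1=0=\xi_2$

The rest of Result 4 is an energy estimate of the kind used in Ref. [6]. Put $u=\phi-b$ and $v=\psi-\psi^*$, and let $\|\cdot\|$ be the root mean square. The sum of the steady equations is $\nabla^2(D_1u+D_2v)=u$. Multiplying by $D_1u+D_2v$ and averaging gives $D_1\|u\|\le D_2\|v\|$.

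Multiplying the second equation by $v$ gives $\langle(R-b)v\rangle\le0$, where

$$R-b=(a+\phi^2)v+\psi^*(\phi+b)u.$$

Since $(\phi+b)^2\le(a+\phi^2)P/a$, the Cauchy–Schwarz inequality yields $a\|v\|\le(b/\sqrt P)\|u\|$. As $b<\sqrt P$, the two estimates force $u=v=0$ when $D_2\le aD_1$. ∎

## V. Patterns with fully reciprocal chemotaxis

Let $\xi_1=\xi_2=\xi$. The selected wavevector of Ref. [15] diverges where $\tilde D=0$, that is, at $|\xi|=\sqrt{PD_1D_2}/b$. Adding the steady equations gives

$$-\nabla^2S=b-\phi,\qquad S=D_1\phi+D_2\psi+\xi\phi\psi.\tag{29}$$

Hence $\langle(b-\phi)S\rangle=\langle|\nabla S|^2\rangle\ge0$, which reads

$$D_1\Delta_\phi^2\le D_2\langle(b-\phi)\psi\rangle+\xi\langle(b-\phi)\phi\psi\rangle.$$

By (12), the first term on the right is at most $D_2b^2/a$. The second is at most $\xi b^2/(2\sqrt a)$ for $\xi>0$, and at most $|\xi|\langle\phi^2\psi\rangle\le|\xi|b$ for $\xi<0$. This proves (9).

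If $\xi^2\phi\psi\le D_1D_2$, then $|\xi|\phi\psi\le\sqrt{D_1D_2\phi\psi}\le(D_1\phi+D_2\psi)/2$. Solving (29) with the nonnegative Green function gives

$$D_1\phi+D_2\psi\le2S\le2\langle S\rangle+2bL^2\langle G\rangle.$$

Equation (12) bounds $\langle S\rangle$, which completes Result 5. ∎

Steady states in the parabolic region therefore keep a bounded amplitude as $k_c$ diverges.

## VI. Summary of the main results

The table compares our results with those of Ref. [15] for $b^2>a$.

| Parameters | Linear analysis and simulations [15] | Nonlinear steady states (this work) |
|---|---|---|
| $\xi_1=-\xi_2=\xi>0$ | $k_c^2$ and the amplitudes rise, fall and vanish | Finite amplitude persists up to $\xi\sim L^2$. No pattern exists for $\xi\ge C_*\max(L^2,D_1,D_2)$. Spots outlast the linear threshold. |
| $\xi_1=-\xi_2=\xi<0$ | Amplitudes decrease and vanish | No pattern exists for $\xi\le-D_2/\sqrt a$, for any $L$. |
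| $\xi_1=0,\ \xi_2>0$ | Amplitudes decrease and vanish | No pattern exists for $\xi_2\ge D_2/\sqrt a$, for any $L$. |
| $\xi_1=\xi_2=\xi$ | $k_c^2$ and the amplitudes diverge at finite $\xi$ | $\Delta_\phi$ obeys (9). Both fields are bounded in the parabolic region. |

## VII. Conclusion and outlook

We have shown that strong nonreciprocal chemotaxis with $\xi>0$ removes every steady pattern of the Selkov model from a finite box. For $b^2>a$ the same holds for $\xi<0$, but the two directions of pursuit act on different scales. For $\xi<0$, a coupling independent of the system size suffices. For $\xi>0$, the required coupling is of order $L^2$, and stripes of finite amplitude exist in the infinite system for arbitrarily large $\xi$.

These results support the finite-box picture of Refs. [15,16], but they do not reproduce the couplings at which the simulated patterns faded. Take $a=0.015$, $b=10$, $D_1=0.01$, $D_2=10$, $\kappa=1$ and $\xi=0.49$, the largest coupling quoted for the corresponding snapshots in Ref. [15]. By (10), all modes with $2.2\le k\le8$ are unstable. Both box sizes mentioned there, $2\pi$ and $128$, contain such modes, so the uniform state is unstable and stripes exist. Fading at this coupling cannot be a return to a stable uniform state of (1) and (2). The numerical scheme of Ref. [15] also holds both spatial means fixed, which these equations do not do, so we have not attempted a quantitative comparison.

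Our statements concern steady states. We have not determined their stability or excluded time-dependent states beyond $\xi_{\rm ext}$. The constant $C_*$ is evaluated only in the limiting case (21). The exact prefactor of $\xi_{\rm ext}$, and the selection between spots and stripes far from onset, remain open.

## Appendix A: Two inequalities on the unit torus

A subset of the unit square torus with area $s$ has perimeter at least $\min\{2\sqrt{\pi s},\,2,\,2\sqrt{\pi(1-s)}\}$ [18]. This is at least $2\sqrt{\pi s(1-s)}$.

For a Lipschitz function $X$, let $s(t)$ be the area of $\{X>t\}$. Then $X-\langle X\rangle=\int[\mathbf 1_{X>t}-s(t)]\,dt$. Minkowski's inequality and the coarea formula give

$$\Delta_X\le\int\sqrt{s(1-s)}\,dt\le\frac{\langle|\nabla X|\rangle}{2\sqrt\pi}.\tag{A1}$$

Now let $\nabla X=\omega\mathbf j$ and $-\nabla\cdot\mathbf j=F$. Integration by parts gives $\langle FX\rangle=\langle\omega|\mathbf j|^2\rangle\ge0$. By Cauchy–Schwarz, $\langle|\nabla X|\rangle^2\le\langle\omega\rangle\langle FX\rangle$. With (A1), this proves (19).

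For (20) we use a weighted form of Talenti's level-set argument [19]. Put $\Omega(t)=\int_{X>t}\omega$. For $\operatorname{med}X<t<\max X$ and $h>0$, let $T=\min\{(X-t)_+,h\}$.

The function $T$ vanishes on at least half of the torus, so $\langle T^2\rangle\le2\Delta_T^2$. Repeating the preceding estimate on the set $t<X<t+h$ gives

$$h^2s(t+h)\le\langle T^2\rangle\le\frac{\Omega(t)-\Omega(t+h)}{2\pi}\langle FT\rangle\le\frac{\Omega(t)-\Omega(t+h)}{2\pi}\,h\,s(t)\max F.$$

Here $\max F\ge0$, because $\langle F\rangle=0$. The function $s$ is right-continuous and positive in this range. Dividing by $h^2s(t)$ and letting $h\to0$, we obtain

$$2\pi\le-\Omega'(t)\max F$$

for almost every $t$. Since $\Omega$ is nonincreasing and $0\le\Omega\le\langle\omega\rangle$, integration in $t$ proves (20).

## Appendix B: Stripes far from onset

### 1. Existence

We use the degree method, as in Refs. [6,20]. The Leray–Schauder degree [21] of $I-\mathcal T$, with $\mathcal T$ compact, is invariant under compact homotopies that have no fixed points on the boundary. A nondegenerate fixed point contributes $(-1)^N$, where $N$ counts the real eigenvalues of the derivative of $\mathcal T$ above $1$, with algebraic multiplicity.

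Let $\theta=\mathbf k\cdot\mathbf x$ and $\lambda=k^{-2}$. An even, $2\pi$-periodic stripe is a nonconstant solution of

$$[\mathsf M(\mathbf u)\mathbf u']'+\lambda\mathbf f(\mathbf u)=0,\qquad\mathbf u'(0)=\mathbf u'(\pi)=0.\tag{B1}$$

Under (4), $\det\mathsf M=D_1D_2+\kappa\xi^2\phi\psi>0$ on the closed positive quadrant. Let $\Pi$ subtract the mean over $[0,\pi]$. On positive continuous functions define

$$\mathcal T_\lambda\mathbf u=\langle\mathbf u\rangle+\langle\mathbf f(\mathbf u)\rangle-\lambda\,\Pi\int_0^\theta\mathsf M(\mathbf u(s))^{-1}\Big[\int_0^s\Pi\mathbf f(\mathbf u)\Big]ds.$$

This map is compact. For $\lambda>0$ its fixed points are the positive solutions of (B1). For $\lambda=0$ its only fixed point is $\mathbf u^*$.

Fix $\xi$ and $\lambda_0$, and consider a solution with $0<\lambda\le\lambda_0$. Put $m=\max\phi$. Equations (16) and (12) give

$$\langle\phi'^2/\phi\rangle+\langle\psi'^2/\psi\rangle\le C[1+\ln(1+m)],$$

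with $C$ independent of $\lambda$ and of the solution. Also,

$$\sqrt m\le\sqrt b+\frac\pi2\langle\phi'^2/\phi\rangle^{1/2}.$$

So $m$ is bounded. The analogous inequality for $\sqrt\psi$ then bounds $\psi$, and integrating (B1) once bounds $\mathbf u'$.

Every sequence of fixed points therefore has a uniformly convergent subsequence. Its limit is either a nonnegative steady state, which is positive by Section II, or $\mathbf u^*$ if $\lambda\to0$. Thus all fixed points with $0\le\lambda\le\lambda_0$ satisfy common positive upper and lower bounds. The degree on a slightly larger open set is independent of $\lambda$.

At $\mathbf u^*$, the derivative of $I-\mathcal T_\lambda$ acts on constants as $-\mathsf J$, which has determinant $P>0$. On the mode $\cos n\theta$, $n\ge1$, it acts as $I-\lambda n^{-2}\mathsf M^{-1}\mathsf J$. At $\lambda=0$ the degree is therefore $+1$.

For $\lambda=k^{-2}$, the determinant of the $n$th block has the sign of $\mathrm{Det}(n^2k^2)$. Under (27), it is negative for $n=1$ and positive for every $n\ge2$. The uniform state then contributes $-1$, so another fixed point exists. It is nonconstant, because the uniform state is unique.

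### 2. A uniform lower bound on the amplitude

Let $b^2>a$ and $\xi\ge\xi_0>\xi_T$. By continuity and (11), there is $\gamma\in(0,1/6)$ such that $k_-\le(1-3\gamma)k_+$ throughout this range. Also, $(1+|\xi|)k_+^2$ lies between two positive constants.

For $L\ge L_0$ and $\xi\le cL^2$, with suitable $L_0$ and $c$, the interval

$$(1-2\gamma)k_+\le k\le(1-\gamma)k_+\tag{B2}$$

thus contains a multiple of $2\pi/L$. Such a $k$ satisfies (27). Moreover,

$$\mathrm{Det}(n^2k^2)=P\Big(1-\frac{n^2k^2}{k_-^2}\Big)\Big(1-\frac{n^2k^2}{k_+^2}\Big)\tag{B3}$$

is bounded away from zero, uniformly in $\xi$ and in the integer $n\ge0$.

Suppose that a sequence of stripes satisfying (B2) has $\Delta_\phi+\Delta_\psi\to0$. Put $\hat{\mathsf M}=\mathsf M/(1+|\xi|)$ and $\hat\lambda=\lambda/(1+|\xi|)$. Along a subsequence, $\xi$ converges or tends to infinity, and $\hat\lambda$ has a positive limit. By (12), we may also assume that $\mathbf u$ tends in $L^2$ to a constant $\bar{\mathbf u}=(b,\bar\psi)$. Since (12) bounds $\mathbf f$ in $L^1$, the flux $\hat{\mathsf M}\mathbf u'$ is uniformly bounded.

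We claim that the limiting matrix $\hat{\mathsf M}(\bar{\mathbf u})$ is invertible. This is clear if $\xi$ stays bounded. If $\xi\to\infty$, its determinant is $\kappa b\bar\psi$, so we must exclude $\bar\psi=0$. In that case $U\to0$ in $L^1$. By (18) and the flux bound, $U'$ is bounded, so $U\to0$ uniformly. But $\phi\psi\le U+\mu_2(\psi+\mu_1)$, and hence

$$b=\langle R\rangle\le a\langle\psi\rangle+b\max|U|+\mu_2\big(\langle\phi\psi\rangle+b\mu_1\big)\to0.$$

This contradiction proves the claim.

Consequently, $\mathbf u'$ is uniformly bounded wherever $\mathbf u$ lies in a fixed small ball around $\bar{\mathbf u}$. An excursion of fixed size from $\bar{\mathbf u}$ would then occupy an interval of fixed length, contrary to $L^2$ convergence. So the convergence is uniform, and $\langle\mathbf f\rangle=0$ gives $\bar{\mathbf u}=\mathbf u^*$.

Finally, normalize $\mathbf u-\mathbf u^*$ to have maximum norm one. By the integrated form of (B1), the normalized functions have bounded derivatives. A subsequence converges to a nonzero solution of the limiting linearized Neumann problem. One of its cosine modes must then have zero determinant, which contradicts the uniform bound on (B3). This proves (6).

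## Appendix C: Spots beyond the linear threshold

Let $\kappa=1$ and $0<\tau\le1$. Use the coordinates $(\theta_1,\theta_2)=k\mathbf x$, with $k=2\pi/L$, and set

$$\phi=be^p,\qquad\phi\psi=\frac{b^2}{P}(1+v),\qquad y=\frac{k^2b\xi}{P}.$$

At $\mu_1=\mu_2=0$, Eqs. (17) become

$$-y\nabla\cdot[(1+v)\nabla p]=r,\qquad-y\nabla^2v=2r-(e^p-1),\tag{C1}$$

where $r=R/b-1=(1+v)(\cosh p+\tau\sinh p)-1$.

Write $Y=y_+>1$, so that $\tau=(Y-1)^2/Y$, and put $g=2-1/Y$. We work with $2\pi$-periodic $C^{2,\alpha}$ functions that are even in each coordinate and symmetric under their exchange.

The linearization at $y=Y$ is Fredholm of index zero. Its kernel is spanned by $(p,v)=(1,g)E$, where $E=\cos\theta_1+\cos\theta_2$. No higher harmonic is neutral, because $Y$ is the larger root of $y^2-(2+\tau)y+1$. The root is simple, so the crossing is transversal.

Under these hypotheses the Crandall–Rabinowitz theorem [22] gives a smooth curve of nonconstant solutions, parametrized by $A=\langle pE\rangle$. The curve comes from the implicit function theorem, so it also depends smoothly on $(\mu_1,\mu_2)$ near zero.

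To find its direction, decompose $E^2=E_0+E_2+E_4$, where

$$E_0=1,\qquad E_2=2\cos\theta_1\cos\theta_2,\qquad E_4=\tfrac12(\cos2\theta_1+\cos2\theta_2).$$

These satisfy $-\nabla^2E_n=nE_n$ and have mean squares $m_0=m_2=1$, $m_4=1/4$. Translation by $(\pi,\pi)$ reverses $A$, so $y$ is even in $A$. Expand

$$p=AE+A^2\sum_np_nE_n+\dots,\qquad v=gAE+A^2\sum_nv_nE_n+\dots,\qquad y=Y+\sigma A^2+\dots$$

At second order, (C1) gives

$$nY(p_n+g/2)=v_n+\tau p_n+\tfrac12+\tau g,\qquad nYv_n=2nY(p_n+g/2)-p_n-\tfrac12.\tag{C2}$$

The solutions are

$$p_0=-\frac12,\qquad p_2=-\frac{(2Y-1)(3Y-4)}{2Y(2Y^2-1)},\qquad p_4=-\frac{16Y^3+4Y^2-23Y+8}{6Y(4Y^2-1)},$$

with $v_n$ given by the first equation in (C2).

At third order, let $\tilde v$ be the coefficient of $A^3E$ in $v$. Projection onto $E$ gives

$$\sigma+K_1=\tilde v+K_2,\qquad g\sigma+Y\tilde v=2(\sigma+K_1)-K_3,$$

where

$$\begin{aligned}
K_1&=Y\sum_nm_n\big[(1-n/2)v_n+(n/2)gp_n\big],\\
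K_2&=\sum_nm_n\big[(1+\tau g)p_n+\tau v_n+\tau/6+g/2\big],\\
K_3&=\sum_nm_n\big[p_n+1/6\big].
\end{aligned}$$

Eliminating $\tilde v$ gives $(Y-Y^{-1})\sigma=YK_2-(Y-2)K_1-K_3$. After substituting for $v_n$,

$$\begin{aligned}
(Y-Y^{-1})\sigma={}&Y^3+\frac{17}{8}Y^2-13Y+\frac{37}{2}-\frac{11}{Y}+\frac{9}{4Y^2}\\
&+\Big(Y^3-3Y+5-\frac2Y\Big)p_2+\frac14\Big(6Y^3-10Y^2-Y+5-\frac2Y\Big)p_4.
\end{aligned}$$

With $t=Y-1$, the right side equals

$$\frac{392t^8+1508t^7+2726t^6+3212t^5+2569t^4+1619t^3+822t^2+265t+37}{24Y^2(2Y^2-1)(4Y^2-1)}.$$

Every coefficient is positive, so $\sigma>0$. The square array of spots branches toward $y>Y$, where the box has no Turing-unstable mode.

Fix a small $A\ne0$, for which $y=Y_A>Y$ at $\mu_1=\mu_2=0$. For all large $\xi$, the solution continues to $\mu_i=D_i/\xi$, with $y(\xi)\to Y_A$. Its period

$$L(\xi)=2\pi\sqrt{\frac{b\xi}{Py(\xi)}}$$

is continuous and tends to infinity, so it takes every sufficiently large value. Therefore

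$$\liminf_{L\to\infty}\frac{\xi_{\rm ext}(L)}{L^2}\ge\frac{PY_A}{4\pi^2b}>\chi_{\rm lin}.\qquad∎$$
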